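\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diverg}{div}
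\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The two-state problem with compatible states]{On the two-state problem with compatible states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a homogeneous linear differential constraint of arbitrary order on $\R^3$, we prove that all entire solutions of the two-state inclusion are laminates if and only if no three characteristic directions are coplanar. The solutions are only assumed to be measurable. As a consequence we list all entire solutions for second-order operators on $\R^3$, which settles this case of a problem of De Philippis, Palmieri and Rindler. On $\R^4$ the criterion fails and curved interfaces occur, but every two-valued solution of the wave equation is still a plane wave. The proofs rest on an eikonal equation for the holomorphic extension of a two-valued solution.
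\end{abstract}

\maketitle

\section{Introduction}

Gradients that take only two values are described by a theorem of Ball and James. On the whole space it reads as follows.

\begin{theorem}[Ball--James 1987~\cite{BJ}]\label{thm:BJ}
Let $A\neq B$ be $(m\times d)$-matrices and let $w\colon\R^d\to\R^m$ be a Lipschitz map with $Dw\in\{A,B\}$ almost everywhere.
\begin{itemize}
\item[(A)] If $\rk(A-B)\ge2$, then $Dw$ is constant.
\item[(B)] If $A-B=a\otimes\xi$, then $Dw$ is a function of $x\cdot\xi$ alone.
\end{itemize}
\end{theorem}

In the framework of Murat and Tartar~\cite{Murat,Tartar}, the curl is replaced by an operator
\begin{equation}\label{e:A}
\Acal v:=\sum_{|\alpha|=k}A_\alpha\partial^\alpha v,\qquad v\colon\R^d\to\R^\ell,
\end{equation}
of order $k\ge1$ with constant real $(n\times\ell)$-matrices $A_\alpha$. Given two states $\lambda\ne\mu$ in $\R^\ell$, we call a measurable map $v$ an \emph{entire solution} if
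\begin{equation}\label{e:incl}
\begin{cases}
\Acal v=0&\text{in the sense of distributions on $\R^d$},\\
v\in\{\lambda,\mu\}&\text{almost everywhere}.
\end{cases}
\end{equation}
The directions in which $v$ can oscillate form the \emph{characteristic cone}
\[
V:=\{\xi\in\R^d: p(\xi)=0\},\qquad p(\xi)=(p_1(\xi),\dots,p_n(\xi)):=\sum_{|\alpha|=k}\xi^\alpha A_\alpha(\lambda-\mu).
\]
For every $\xi\in V$ and every measurable $h\colon\R\to\{\lambda,\mu\}$, the \emph{laminate} $v(x)=h(x\cdot\xi)$ solves~\eqref{e:incl}. We count constant maps as laminates. The states are \emph{compatible} if $V\neq\{0\}$, that is, if $\lambda-\mu$ belongs to the wave cone of $\Acal$.

De Philippis, Palmieri and Rindler~\cite{DPR} extended part~(A) of Theorem~\ref{thm:BJ} to all operators~\eqref{e:A}, on arbitrary connected domains and also for approximate solutions. They noted that for compatible states and $k\ge2$ there can be solutions other than laminates, and asked for a classification~\cite[Remark~1.3]{DPR}. Already the question of which operators satisfy part~(B) is of a different nature from part~(A). The equation for $v$ is no longer elliptic, solutions can be nowhere continuous, and $V$ is in general curved, so that a solution is a priori a superposition of a continuum of plane waves.

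Our main result answers this question up to dimension three. The relevant condition is:
\begin{equation}\label{e:N}
\emph{No two-dimensional subspace of $\R^d$ contains three distinct lines of $V$.}
\end{equation}
Here the lines of $V$ are the one-dimensional subspaces contained in $V$.

\begin{theorem}\label{thm:main}
Let $d\le3$, let $\Acal$ be as in~\eqref{e:A}, of any order, and let $\lambda\neq\mu$. Then every entire solution of~\eqref{e:incl} is a laminate if and only if~\eqref{e:N} holds.
\end{theorem}

\begin{remark}\label{rmk:fan}
Condition~\eqref{e:N} is necessary in every dimension. Write
\begin{equation}\label{e:u}
v=\tfrac12(\lambda+\mu)+\tfrac12(\lambda-\mu)u,\qquad u\colon\R^d\to\{-1,1\},
\end{equation}
so that $\Acal v=0$ becomes $p(\partial)u=0$. On three distinct coplanar lines of $V$ there are non-zero vectors with $\xi_1+\xi_2+\xi_3=0$. Then $u(x)=\sum_{j=1}^3\sgn(x\cdot\xi_j)$ takes the values $\pm1$ almost everywhere, solves $p(\partial)u=0$, and is not a laminate. This is the simplest of the \emph{fans} of~\cite{ADPP}.
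\end{remark}

For second-order operators the theorem leads to a complete list of solutions.

\begin{corollary}\label{cor}
Let $d=3$, $k=2$ and $V\ne\R^3$. If $V$ contains no plane, the entire solutions of~\eqref{e:incl} are exactly the laminates. Otherwise, in suitable linear coordinates, one of the following holds.
\begin{itemize}
\item[(i)] $V=\{\xi_3=0\}$, and the solutions are the $\{\lambda,\mu\}$-valued maps independent of $x_3$.
\item[(ii)] $V=\{\xi_3=0\}\cup\R e_3$, and the solutions are those in~(i) together with the laminates in the direction $e_3$.
\item[(iii)] $V=\{\xi_2\xi_3=0\}$, and the solutions are the measurable $\{\lambda,\mu\}$-valued maps which, for almost every fixed $x_1$, depend on only one of the variables $x_2,x_3$.
\end{itemize}
\end{corollary}

An example is $\Acal=\diverg\diverg$ on symmetric matrix fields, for which $p(\xi)=\xi\cdot(\lambda-\mu)\xi$. When $\lambda-\mu$ is an invertible indefinite $(3\times3)$-matrix, $p(\partial)$ is a wave operator, and the corollary says that a two-valued solution of the wave equation in two space dimensions is a plane wave.

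The next theorem extends this last statement to three space dimensions, and shows that Theorem~\ref{thm:main} itself does not extend. We write $x=(x_0,x')\in\R\times\R^{d-1}$ and $\Box=\partial_0^2-\Delta_{x'}$.

\begin{theorem}\label{thm:wave}
Let $d\geq4$ and let $u\colon\R^d\to\{-1,1\}$ be measurable.
\begin{itemize}
\item[(A)] If $d=4$ and $\Box u=0$, then $u(x)=h(x\cdot\xi)$ for some $\xi$ with $\xi_0^2=|\xi'|^2$.
\item[(B)] The same conclusion holds for every $d$ if $\Box u=0$ and $u$ has bounded variation on some non-empty open set.
\item[(C)] For $d=4$, the function $u(x)=\sgn\big[(x_0+x_3)(x_0^2-|x'|^2)\big]$ satisfies $\Box^2u=0$.
\end{itemize}
\end{theorem}

The operators $\Box$ and $\Box^2$ have the same characteristic cone, and it satisfies~\eqref{e:N}. Hence for $d=4$ no condition on $V$ alone decides whether all solutions are laminates. The same is true for $d>4$, as one sees by adding the equations $\partial_j^ku=0$ in the remaining variables. For periodic solutions, on the other hand, the criterion survives in all dimensions, and the proof is short.

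\begin{theorem}\label{thm:per}
Let $d$ be arbitrary. Every $\Z^d$-periodic solution of~\eqref{e:incl} is a laminate if and only if no two-dimensional subspace contains three distinct rational lines of $V$.
\end{theorem}

The earlier results for compatible states that we know of concern cones made of linear subspaces. For first-order operators $V$ is a subspace, and~\eqref{e:incl} just says that $v$ is invariant along $V^\perp$. In linearized elasticity one meets finitely many lines; see Dolzmann and M\"uller~\cite{DM} and R\"uland and Simon~\cite{RS}, who treat more than two states. Rai\c{t}\u{a}, R\"uland, Tissot and Tribuzio~\cite{RRTT} prove lower energy bounds for higher-order compatible two-state problems under the assumption that $V$ is a finite union of subspaces. The closest work to ours is that of Abakumov, Domelevo, Petermichl and Poltoratski~\cite{ADPP} on planar sets with spectrum in two opposite quadrants. They construct such sets from Herglotz functions and study two-valued sums of finitely many travelling waves. Both the fans and the periodic example in Section~\ref{s:per} appear there.

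The proof of Theorem~\ref{thm:main} has three steps. First, if~\eqref{e:N} holds and $V$ has infinitely many lines, then $V=\partial C\cup(-\partial C)$ for a convex cone $C$. Thus $u$ is the boundary value of the real part of a holomorphic function $F$ on a tube domain.

Second, the identity $u^2=1$ forces \emph{all powers} of $F$ to have spectrum in $\partial C$. This is the main new observation, and it is valid in every dimension (Proposition~\ref{prop}). It turns the pointwise constraint on the rough function $u$ into an eikonal equation for the smooth function $F$.

Third, the level sets of $F$ are complex planes, and they must be parallel because $|\re F|=1$ on $\R^d$. For the wave operator, $F$ is a complex harmonic morphism. The local geometry of these maps is classical: the flatness of their level sets for $d=3$ is associated with Jacobi, and the structure for $d=4$ that we use in Section~\ref{s:wave} is due to Wood and to Baird and Wood; see~\cite{BW98,BW}. We derive what we need of it.

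Three questions are not settled here. We do not know whether the regularity assumption in Theorem~\ref{thm:wave}~(B) can be dropped for $d\ge5$. Beyond Corollary~\ref{cor}, we do not classify the solutions when~\eqref{e:N} fails. Finally, our arguments use the whole space. On a bounded domain the statement must change in any case, since interfaces with different normals need not meet.

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

We work with the function $u$ from~\eqref{e:u}. The \emph{spectrum} $\spec g$ of a tempered distribution $g$ is the support of its Fourier transform $\hat g(\xi)=\int g(x)e^{-2\pi\ii x\cdot\xi}\dd x$. Thus $\spec u\subset V$.

Let $\Xcal$ be the set of measurable $g\colon\R^d\to\C$ such that
\[
\sup_{x\in\R^d}\,(1+|x|)^{-\eps}\|g\|_{\Lrm^q(B_1(x))}<\infty\qquad\text{for all $1\le q<\infty$ and $\eps>0$}.
\]
This is an algebra, closed under conjugation. It contains $\mathrm{BMO}$ by the John--Nirenberg inequality. Fix a Schwartz function $\rho$ with $\hat\rho$ compactly supported and $\hat\rho(0)=1$, and put $g_j:=g*j^d\rho(j\,\cdot)$. If $g\in\Xcal$, then the $g_j$ satisfy the above bounds uniformly in $j$, they converge to $g$ in every $\Lrm^q_\loc$, and $\spec g_j$ is a compact subset of $\spec g$.

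\begin{lemma}\label{lm:spec}
Let $f,g\in\Xcal$.
\begin{itemize}
\item[(i)] $\spec(fg)$ is contained in the closure of $\spec f+\spec g$.
\item[(ii)] If a homogeneous polynomial $P$ vanishes on $\spec g$, then $P(\partial)^{2d+1}g=0$. If $\spec g$ lies in a subspace $W$, then $g$ is invariant under translations in $W^\perp$.
\item[(iii)] Let $g$ be bounded and $\spec g\subset K_1\cup\dots\cup K_J$, where the $K_i$ are closed cones meeting pairwise only at $0$. Then $g=\sum_ig^i$ with $g^i\in\Xcal$ and $\spec g^i\subset K_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds for $f_jg_j$, and $f_jg_j\to fg$ as tempered distributions.

Since $(1+|x|^2)^{-d}g$ is integrable, $\hat g$ has order at most $2d$. It is therefore annihilated by any smooth function whose derivatives up to that order vanish on its support~\cite[Theorem~2.3.3]{Hor}. This gives the first claim in~(ii). Applied to $P(\xi)=e\cdot\xi$ with $e\in W^\perp$, it shows that $g_j$ is a polynomial on every line parallel to $e$. Since $g_j$ grows sublinearly, it is constant on these lines.

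For (iii), take a smooth $0$-homogeneous partition of unity $(m_i)$ on $\R^d\setminus\{0\}$ with $m_i=1$ near $K_i\setminus\{0\}$. The corresponding singular integrals map $\Lrm^\infty$ to $\mathrm{BMO}$~\cite[Chapter~IV]{Stein}. They give $g^i\in\Xcal$ whose Fourier transforms equal $m_i\hat g$ away from $0$. By~(ii), $g-\sum_i g^i$ is a constant, which we add to $g^1$.
\end{proof}

Let $C\subset\R^d$ be a closed convex cone with non-empty interior that contains no line. Put
\[
\Gamma:=\{y\in\R^d:y\cdot\xi>0\text{ for all }\xi\in C\setminus\{0\}\},\qquad T:=\R^d+\ii\Gamma .
\]
The tube $T$ is open, convex and non-empty. On $\C^d$ the dot always denotes the bilinear product. A tempered distribution $g$ with spectrum in $C$ has the holomorphic extension
\[
g^\sharp(z):=\big\langle\hat g,\ \eta(\xi)e^{2\pi\ii z\cdot\xi}\big\rangle,\qquad z\in T,
\]
where $\eta$ is smooth with bounded derivatives, equals $1$ near $C$, and vanishes at distance greater than $1$ from $C$. The map $g\mapsto g^\sharp$ commutes with derivatives. For $f,g\in\Xcal$ with spectra in $C$ and for $y\in\Gamma$ we have
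\begin{equation}\label{e:poisson}
(fg)^\sharp=f^\sharp g^\sharp,\qquad g^\sharp(x+\ii y)=\frac1\pi\int_\R\frac{g(x+ty)}{1+t^2}\dd t\quad\text{for a.e.\ $x$}.
\end{equation}
Indeed, the first identity is clear for the entire functions $f_j,g_j$. The function $t\mapsto g_j(x+ty)$ is polynomially bounded in the upper half-plane by the Paley--Wiener--Schwartz theorem, and it is $O(|t|^{1/2})$ on $\R$. By the Phragm\'en--Lindel\"of principle it is the Poisson integral of its boundary values. This is the second identity for $g_j$, and we may let $j\to\infty$ in both.

\begin{proposition}\label{prop}
Let $u\colon\R^d\to\{-1,1\}$ be measurable with $\spec u\subset\partial C\cup(-\partial C)$. Then $u=\re f$ for some $f\in\Xcal$ such that
\begin{equation}\label{e:powers}
\spec(f^j)\subset\partial C\qquad\text{for all $j\geq 0$}.
\end{equation}
The function $F:=f^\sharp$ satisfies $|\re F|\le1$, and $F(\cdot+\ii y)\to f$ in $\Lrm^2_\loc$ as $y\to0$ in $\Gamma$. Moreover, if $P$ is a non-constant homogeneous polynomial that vanishes on $\partial C$, then on $T$
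\begin{equation}\label{e:eik}
P(\nabla F)=0\qquad\text{and}\qquad P(\partial)^{2d+1}e^{\sigma F}=0\quad\text{for all $\sigma\in\C$}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:spec}~(iii), $u=u^++u^-$ with $\spec u^\pm\subset\pm\partial C$. Put $f:=u^++\overline{u^-}$. Then $\re f=u$, and~\eqref{e:powers} holds for $j=0,1$. Suppose that it holds up to some $j\ge1$. Multiplying $(f+\bar f)^2=4$ by $f^{j-1}$ gives
\[
f^{j+1}=4f^{j-1}-2f^j\bar f-f^{j-1}\bar f^{\,2}.
\]
By Lemma~\ref{lm:spec}~(i), the left-hand side has spectrum in $C$, and the right-hand side has spectrum in the closure of $\partial C-C$. The latter set does not meet the interior of $C$: if $\xi-\xi'$ is interior to $C$ and $\xi'\in C$, then $\xi$ is interior to $C$. Hence $\spec(f^{j+1})\subset\partial C$, which proves~\eqref{e:powers}.

The bound on $\re F$ and the convergence follow from the Poisson formula in~\eqref{e:poisson}. By~\eqref{e:powers}, Lemma~\ref{lm:spec}~(ii) and~\eqref{e:poisson}, we have $P(\partial)^{2d+1}F^j=0$ for all $j$. Summing the exponential series gives the second equation in~\eqref{e:eik}. Finally, $e^{-\sigma F}P(\partial)^{2d+1}e^{\sigma F}$ is a polynomial in $\sigma$, and the coefficient of $\sigma^{(2d+1)\deg P}$ is $P(\nabla F)^{2d+1}$.
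\end{proof}

We record some local consequences of~\eqref{e:eik}. Let $P$ have degree $r\ge2$ and set
\[
H:=D^2F,\qquad a:=(\nabla P)(\nabla F),\qquad B:=(D^2P)(\nabla F),\qquad\kappa:=\tr(BH),\qquad X:=a\cdot\nabla .
\]
By the Leibniz rule, the operator $e^{-\sigma F}P(\partial)e^{\sigma F}$ equals
\[
\sigma^rP(\nabla F)+\sigma^{r-1}\big(X+\tfrac12\kappa\big)+\text{lower powers of $\sigma$}.
\]
The first term vanishes. Taking the highest remaining power of $\sigma$ in~\eqref{e:eik}, we obtain
\begin{equation}\label{e:transport}
\big(X+\tfrac12\kappa\big)^{2d+1}1=0 .
\end{equation}
Differentiating $P(\nabla F)=0$ once gives $Ha=0$, that is, $X\nabla F=0$. Hence $XB=0$. Differentiating twice gives $XH=-HBH$, so that $X\kappa=-\tr\big((BH)^2\big)$.

Now consider a point where $dF\ne0$ and $B$ is invertible, and equip $\C^d$ with the bilinear form $\langle e,e'\rangle:=e\cdot B^{-1}e'$. By Euler's identities, $(r-1)a=B\nabla F$ and $a\cdot\nabla F=0$. So $a\neq0$, and its orthogonal complement for this form is $\ker dF$, which contains $a$. The operator $BH$ satisfies $\langle BHe,e'\rangle=He\cdot e'$. It is thus self-adjoint, it annihilates $a$, and it maps $\C^d$ into $\ker dF$. Consequently it induces a self-adjoint operator $S$ on the $(d-2)$-dimensional space $\ker dF/\C a$, on which the form is non-degenerate, and
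\begin{equation}\label{e:S}
\kappa=\tr S,\qquad X\kappa=-\tr (S^2),\qquad S=0\iff H|_{\ker dF}=0 .
\end{equation}
Here $H|_{\ker dF}$ is the restriction of $H$ as a bilinear form.

\begin{lemma}\label{lm:flat}
Let $u,F,P$ be as in Proposition~\ref{prop}, and assume that $P$ does not vanish identically on any two-dimensional subspace of $\R^d$. If $dF\neq0$ and $H|_{\ker dF}=0$ on a non-empty open subset of $T$, then $u$ is a function of $x\cdot\xi$ for some $\xi\in\R^d$.
\end{lemma}

\begin{proof}
In the given open set the level sets of $F$ have vanishing second fundamental form, so they are pieces of complex affine hyperplanes. Since $F$ is an open map, $|\re F|<1$. Choose a holomorphic curve $\gamma$ in that set with $F(\gamma(w))=w$, where $w$ ranges in a disc $D$ compactly contained in $\{|\re w|<1\}$. Put
\[
N(w):=\nabla F(\gamma(w)),\qquad\Phi(z,w):=N(w)\cdot(z-\gamma(w)),\qquad\Pi_w:=\{z\in\C^d:\Phi(z,w)=0\}.
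\]
As $\Pi_w\cap T$ is convex, the identity theorem gives
\begin{equation}\label{e:level}
F=w\quad\text{on }\Pi_w\cap T.
\end{equation}
In particular the hyperplanes $\Pi_w$ are distinct.

Suppose that $\re N(w_0)$ and $\im N(w_0)$ span a two-dimensional subspace $W$ for some $w_0\in D$. Then $L:=\Pi_{w_0}\cap\R^d$ is a translate of $W^\perp$. If $L$ were contained in every $\Pi_w$, the vectors $N(w)$ would be pairwise non-proportional zeros of $P$ in $W+\ii W$, and $P$ would vanish on $W$. So there is $x_*\in L$ for which $w_0$ is an isolated zero of $\Phi(x_*,\cdot)$. By Rouch\'e's theorem, every $z\in\C^d$ near $x_*$ lies on some $\Pi_w$ with $w\in D$. By~\eqref{e:level}, $F(z)\in D$ for all $z\in T$ near $x_*$. Hence $|u|<1$ almost everywhere near $x_*$, a contradiction.

Therefore each $N(w)$ is a complex multiple of a real vector. The ratios of its components are real-valued meromorphic functions, hence constant. So there is $\xi\in\R^d$ such that $\nabla F\in\C\xi$ on an open set, and thus on $T$. The claim follows by taking boundary values.
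\end{proof}

\begin{lemma}\label{lm:oval}
Let $d=3$ and assume~\eqref{e:N}. Then either $V$ contains only finitely many lines, or $V=\partial C\cup(-\partial C)$ for a cone $C$ as above.
\end{lemma}

\begin{proof}
The lines of $V$ form an algebraic set $Y\subset\R\mathbb P^2$ that meets each projective line in at most two points. Suppose that $Y$ is infinite. Then it is a real algebraic curve, so it is a finite graph with an even number of half-branches at each point~\cite[Section~9.5]{BCR}. It therefore contains a simple closed curve $\gamma$.

Since $Y$ contains no segment, there is a point $o$ near which $Y$ is an analytic arc of non-zero curvature. Let $b\neq o$ be a point of the tangent line at $o$. Choose affine coordinates $(s,t)$, with $b$ at infinity, in which $o=(0,0)$ and the arc is $t=s^2+O(s^3)$. For small $\eps>0$ the line $\{t=\eps\}$ meets the arc twice and passes through $b$, so $b\notin Y$. Thus the tangent line meets $Y$ only at $o$. By compactness, the projective line $\{t=-\eps\}$ misses $Y$ for small $\eps>0$.

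In the affine plane complementary to this line, $\gamma$ bounds a bounded domain $\Omega$. A line through a point of $\Omega$ meets $\gamma$ on both sides of that point, and so contains no further point of $Y$. It follows that $\Omega$ is convex and that $Y=\gamma$. We take for $C$ the cone over $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in Remark~\ref{rmk:fan}. Assume~\eqref{e:N} and let $u$ be a non-constant solution. It is enough to show that $u$ is a function of $x\cdot\xi$ for some $\xi$, since then $\xi\in V$ by Lemma~\ref{lm:spec}~(ii).

\emph{Case 1: $V$ consists of finitely many distinct lines $\R\xi_1,\dots,\R\xi_J$.} This is always so if $d\le2$. By Lemma~\ref{lm:spec}, $u=\sum_iu^i$ with $u^i(x)=h_i(x\cdot\xi_i)$ in $\Xcal$. For $i\ne j$ the tensor product $u^iu^j$ has spectrum
\begin{equation}\label{e:tensor}
\{s\xi_i+t\xi_j: s\in\spec h_i,\ t\in\spec h_j\}.
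\end{equation}
By~\eqref{e:N}, different pairs of lines span different planes. Expanding $u^2=1$ and solving for $u^iu^j$, we see that the set~\eqref{e:tensor} lies in finitely many lines through the origin. If $h_j$ is non-constant, we can fix a non-zero $t\in\spec h_j$, and then $\spec h_i$ must be finite. So if two of the profiles were non-constant, all of them would have finite spectrum. Then $u$ would be continuous, hence constant. Thus exactly one profile is non-constant.

\emph{Case 2: $d=3$ and $V=\partial C\cup(-\partial C)$.} By Lemma~\ref{lm:oval} this is the only remaining case. Let $P\neq0$ be a complex homogeneous polynomial of least degree that vanishes on $\partial C$. It has no repeated factor. It has no linear factor either: a non-zero linear form vanishes on at most two lines of $V$, so the cofactor would vanish on all of $\partial C$ by continuity. In particular $P$ does not vanish on any plane. A reduced complex plane curve without linear components has finitely many singular points and inflection points, and $\det D^2P\ne0$ at all its other points~\cite[Chapter~4]{Fischer}.

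Let $F$ be given by Proposition~\ref{prop}. It is non-constant. If the direction of $\nabla F$ takes only finitely many values, it is constant on an open set and Lemma~\ref{lm:flat} applies. Otherwise $dF\ne0$ and $B$ is invertible on an open set. There $S$ acts on a one-dimensional space, so~\eqref{e:S} gives $S=\kappa$ and $X\kappa=-\kappa^2$. Hence
\[
\big(X+\tfrac12\kappa\big)\kappa^j=\big(\tfrac12-j\big)\kappa^{j+1}\qquad\text{for all $j\ge0$}.
\]
None of the factors $\frac12-j$ is zero, so~\eqref{e:transport} forces $\kappa=0$. Thus $H|_{\ker dF}=0$, and Lemma~\ref{lm:flat} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A quadratic form that vanishes on three distinct lines of a plane vanishes on the plane. So if $V$ contains no plane, Theorem~\ref{thm:main} applies.

Otherwise we may assume that $p_i(\xi)=\xi_3l_i(\xi)$ with linear forms $l_i$, not all zero. Let $W$ be their common kernel. If $W\subset\{\xi_3=0\}$, Lemma~\ref{lm:spec}~(ii) gives~(i). If not, we may arrange that $W=\R e_3$ or $W=\{\xi_2=0\}$. The equations then read $\partial_1\partial_3u=\partial_2\partial_3u=0$ or $\partial_2\partial_3u=0$. They say that $u=g(x_1,x_2)+h(x_3)$ or $u=g(x_1,x_2)+h(x_1,x_3)$, respectively. A sum of two non-constant functions of independent variables has at least three essential values. This gives~(ii) and, when applied for almost every $x_1$, also~(iii). Conversely, all the listed maps solve the respective equations.
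\end{proof}

\section{Proof of Theorem~\ref{thm:wave}}\label{s:wave}

In this section $P(\xi)=\xi_0^2-\xi'\cdot\xi'$ and $C=\{\xi_0\ge|\xi'|\}$. The matrix $B$ is constant and invertible, and $P$ vanishes on no real two-dimensional subspace.

For parts (A) and (B), let $u$ be non-constant with $\Box u=0$, and let $f,F$ be as in Proposition~\ref{prop}. The distribution $\Box f=-\Box\bar f$ has spectrum in $C\cap(-C)=\{0\}$, so it is a polynomial. Testing it against $R^{-d}\varphi(\cdot/R)$ for arbitrary test functions $\varphi$, letting $R\to\infty$ and using $f\in\Xcal$, we find that it is zero. Thus $\kappa=2\Box F=0$, and~\eqref{e:S} gives
\begin{equation}\label{e:nil}
\tr S=\tr (S^2)=0\qquad\text{on the connected open set }T':=\{z\in T:dF(z)\ne0\}.
\end{equation}
By Lemma~\ref{lm:flat} it suffices to prove that $H|_{\ker dF}=0$ on an open subset of $T'$.

We shall use a theorem of Frostman and Nevanlinna~\cite[Chapter~X]{Nev}. Let $\psi$ be meromorphic on the upper half-plane $\Hbb$, and suppose that for all $\zeta$ in a set of positive area the zeros of $\psi-\zeta$, counted with multiplicity, satisfy the Blaschke condition. Then $\psi$ is a quotient of bounded holomorphic functions. In particular it has finite non-tangential limits almost everywhere on $\R$.

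\begin{proof}[Proof of Theorem~\ref{thm:wave}~(A)]
We identify $z\in\C^4$ with the matrix
\[
Z=\begin{pmatrix}z_0+z_3&z_1-\ii z_2\\ z_1+\ii z_2&z_0-z_3\end{pmatrix}.
\]
Then $T$ is the set where $(Z-Z^*)/2\ii$ is positive definite. Transposition of $Z$ is a reflection of $x'$, and conjugation by a unitary matrix is a rotation of $x'$.

\emph{Step 1: The level sets are cylinders over curves.} Write $dF=\tr(M\,dZ)$. Then $4\det M=P(\nabla F)=0$. So locally on $T'$ we have $M=\alpha\beta^{\mathsf T}$ with $\alpha,\beta\in\C^2\setminus\{0\}$, that is,
\[
dF=\beta^{\mathsf T}dZ\,\alpha .
\]
The directions $[\alpha],[\beta]\colon T'\to\C\mathbb P^1$ are well defined and holomorphic. Since $S$ acts on a two-dimensional space, \eqref{e:nil} gives $S^2=0$. For $e\in\ker dF$ we deduce $2P(He)=\langle BHe,BHe\rangle=0$. This means that
\[
0=\det(\partial_eM)=-\det(\alpha,\partial_e\alpha)\,\det(\beta,\partial_e\beta).
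\]
Hence at each point one of $d[\alpha]$, $d[\beta]$ vanishes on $\ker dF$. By the identity theorem, one of them does so at every point of $T'$. After a reflection we may assume that it is $d[\alpha]$. Then $[\alpha]$ is locally a holomorphic function of $F$.

Consider the map
\[
q(Z)=(s,\zeta):=(Z_{11},Z_{21}).
\]
It sends $T$ onto $\Hbb\times\C$ and has convex fibres. If $[\alpha]$ is constant, we rotate so that $\alpha=(1,0)^{\mathsf T}$. Then $F$ is a function of $(s,\zeta)$. Its real part is bounded, so by Liouville's theorem it depends only on $s=z_0+z_3$, and we are done. From now on we assume that $[\alpha]$ is not constant.

Let $w$ be a regular value of $F$ and let $\Sigma$ be a connected component of $F^{-1}(w)$. Then $[\alpha]$ is constant on $\Sigma$. After a rotation depending on $\Sigma$, we have $\alpha=(1,0)^{\mathsf T}$ on $\Sigma$. The fibres of $q$ are then tangent to the closed submanifold $\Sigma$ of $T$. Hence $\Sigma=T\cap q^{-1}(Y)$ for a smooth connected complex curve $Y$, closed in $\Hbb\times\C$. We shall show that for almost every $w$ and every such $\Sigma$ the function $s$ is constant on $Y$.

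\emph{Step 2: If $s$ is not constant on $Y$, then $Y$ is the graph of a meromorphic function on $\Hbb$.} Suppose that $(s,\zeta_1),(s,\zeta_2)\in Y$ with $\zeta_1\ne\zeta_2$. The matrix
\[
Z(\zeta,\sigma):=\begin{pmatrix}s&0\\ \zeta&\sigma\end{pmatrix}
\]
lies in $T$ when $4\im s\,\im\sigma>|\zeta|^2$. Fix $\sigma$ with $Z(\zeta_2,\sigma)\in T$ and put $\phi(\zeta):=F(Z(\zeta,\sigma))$. Since $s$ is not constant on $Y$, the point $\zeta_2$ is an isolated zero of $\phi-w$. Near $Z(\zeta_2,\sigma)$ we may take $\alpha=(1,\omega(F))^{\mathsf T}$, where $\omega$ is holomorphic and non-constant with $\omega(w)=0$.

Let $\zeta$ be near $\zeta_2$ and abbreviate $\omega=\omega(\phi(\zeta))$. The constant matrix $\left(\begin{smallmatrix}0&0\\-\omega&1\end{smallmatrix}\right)$ annihilates $\alpha$ along the local level set through $Z(\zeta,\sigma)$, so it is tangent to that level set. By the convexity of $T$ and the identity theorem,
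\begin{equation}\label{e:line}
F\big(Z(\zeta-t\omega,\sigma+t)\big)=\phi(\zeta)\qquad\text{for all $t\in\C$ such that the argument lies in $T$}.
\end{equation}
The function $t(\zeta):=(\zeta-\zeta_1)/\omega(\phi(\zeta))$ has a pole at $\zeta_2$. So there are points $\zeta\neq\zeta_2$, arbitrarily close to $\zeta_2$, at which $\im t(\zeta)$ is arbitrarily large. For such $\zeta$ and $t=t(\zeta)$ the argument in~\eqref{e:line} is $Z(\zeta_1,\sigma+t)$. It lies in $T$ and hence in $\Sigma$. Thus $\phi(\zeta)=w$, a contradiction.

So $s$ is injective on $Y$, and $Y$ is the graph of a holomorphic function $\psi$ on an open subset of $\Hbb$. As $Y$ is closed, setting $\psi=\infty$ elsewhere gives a continuous map from $\Hbb$ to the Riemann sphere. By Rad\'o's theorem (a continuous function that is holomorphic off its zero set is holomorphic), applied locally to $1/\psi$, this map is meromorphic.

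\emph{Step 3: The function $\psi$ has finite boundary values almost everywhere.} We may assume that $\psi$ is non-constant. For $s,\sigma\in\Hbb$ and $\zeta\in\C$ put
\[
g_{\zeta,\sigma}(s):=F\begin{pmatrix}s&\bar\zeta\\ \zeta&\sigma\end{pmatrix}.
\]
These matrices lie in $T$ and form a uniqueness set for holomorphic functions. So we can fix $\sigma$ such that the real-analytic function $(s,\zeta)\mapsto g_{\zeta,\sigma}(s)$ is not identically $w$. For almost every $\zeta$, the function $(g_{\zeta,\sigma}-w)/(g_{\zeta,\sigma}+2)$ is then holomorphic, bounded and not identically zero on $\Hbb$. It vanishes wherever $\psi(s)=\zeta$, so these points satisfy the Blaschke condition. They are simple zeros of $\psi-\zeta$ except for countably many $\zeta$. The Frostman--Nevanlinna theorem now applies.

It follows that there are $R\in\N$ and a set $E\subset(-R,R)$ of positive measure with
\begin{equation}\label{e:E}
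|\psi(s)|<R\qquad\text{whenever $\re s\in E$ and $0<\im s<1/R$}.
\end{equation}

\emph{Step 4: For almost every $w$, \eqref{e:E} is impossible.} Put
\[
K:=\sum_{j=1}^3|\partial_jF|^2-|\partial_0F|^2,\qquad U_\tau(x):=\re F(x_0+\ii\tau,x').
\]
The equation $P(\nabla F)=0$ implies that $K\ge0$ and that $P(\re\nabla F)=-K/2$. Since $\Box U_\tau=0$, we get $\Box(1-U_\tau^2)=K(x_0+\ii\tau,x')$. Now $U_\tau^2\to u^2=1$ in $\Lrm^1_\loc$. Testing with non-negative functions gives
\begin{equation}\label{e:K}
K(x_0+\ii\tau,x')\to0\quad\text{in $\Lrm^1_\loc(\R^4)$ as $\tau\downarrow0$}.
\end{equation}

For $t\in\R$ consider the map $F_t(\tau,x'):=F(t+\ii\tau,x')$ from the Euclidean half-space $(0,\infty)\times\R^3$ to $\C$. The eikonal equation says that the gradients of $\re F_t$ and $\im F_t$ are orthogonal and have the same squared length $|\nabla F|^2/2$. So the coarea factor of $F_t$ is $|\nabla F|^2/2$, and on a regular level surface the tangential gradient of $\tau$ satisfies
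\[
|\nabla^{\tan}\tau|^2=1-\frac{2|\partial_0F|^2}{|\nabla F|^2}=\frac K{|\nabla F|^2}.
\]
For regular values $w$ and $m,j\in\N$ define
\[
I_{m,j}(w):=j\int_0^1\int_{F_t^{-1}(w)\cap\{\tau<1/j,\ |x'|<m\}}|\nabla^{\tan}\tau|^2\dd\mathcal H^2\dd t .
\]
This quantity is unchanged by rotations of $x'$. By Sard's theorem, the coarea formula and~\eqref{e:K},
\[
\int_\C I_{m,j}(w)\dd w=\frac j2\int_0^{1/j}\!\int_0^1\!\int_{|x'|<m}K(t+\ii\tau,x')\dd x'\dd t\dd\tau\to0\qquad\text{as $j\to\infty$}.
\]
By Fatou's lemma, almost every $w$ is a regular value with
\begin{equation}\label{e:noflux}
\liminf_{j\to\infty}I_{m,j}(w)=0\qquad\text{for all $m\in\N$}.
\end{equation}

Fix such a $w$, and suppose that $s$ is not constant on the curve $Y$ of some component $\Sigma$. For each $t$, the map
\[
(\tau,x')\mapsto q(t+\ii\tau,x')=(t+x_3+\ii\tau,\ x_1+\ii x_2)
\]
is an isometry of the half-space onto $\Hbb\times\C$. It carries a part of $F_t^{-1}(w)$ onto the graph of $\psi$, and $\tau=\im s$. The projection $s$ is conformal on this graph, so its Jacobian is $|\nabla^{\tan}\tau|^2$. Hence~\eqref{e:E} gives $I_{2R+1,j}(w)\ge|E|>0$ for all $j\ge R$. This contradicts~\eqref{e:noflux}.

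We have shown that, for almost every $w$, each component of $F^{-1}(w)$ is a piece of a hyperplane. Since $F$ is open, these level sets are dense in $T$. By continuity $H|_{\ker dF}=0$ on $T'$, and Lemma~\ref{lm:flat} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}~(B)]
A two-valued function of bounded variation on an interval is piecewise constant. We slice $u$ in the direction $x_0$ and replace $u$ by $-u$ if necessary. This gives $t_0\in\R$, $\delta>0$ and a set $E\subset\R^{d-1}$ of positive measure such that $u=1$ almost everywhere on $(t_0-2\delta,t_0+2\delta)\times E$.

\'Asgeirsson's mean value theorem~\cite[Section~7.3]{Hor} states that a smooth solution of $\Box U=0$ satisfies
\[
\int_{|y|<\delta}U(t,x'+y)\dd y=\int_{|y|<\delta}U(t+y_1,x')\dd y,\qquad y\in\R^{d-1}.
\]
Integrate this over $|t-t_0|<\delta$. By mollification the resulting identity holds for $u$ at almost every $x'$. Taking $x'\in E$ and using $u\le1$, we find that $u=1$ almost everywhere on some ball.

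On this ball $f=2-\bar f$. So the functions $F(z)$ on $T$ and $2-\overline{F(\bar z)}$ on $\R^d-\ii\Gamma$ have the same distributional boundary values there. By the edge-of-the-wedge theorem~\cite{Rudin}, $F$ extends holomorphically to a complex neighbourhood of the ball, and $-\ii(F-1)$ is real on the ball. The relations~\eqref{e:nil} persist. At a point of the ball with $dF\neq0$, the vector $-\ii a$ is real and lightlike, so $\langle\cdot,\cdot\rangle$ is definite on the real vectors of $\ker dF/\C a$. The operator $-\ii S$ is real and self-adjoint for this form. Hence $\tr(S^2)=0$ gives $S=0$.

Therefore the holomorphic functions $He\cdot e'$, where $e,e'$ range over the vector fields $(\partial_iF)e_j-(\partial_jF)e_i$, vanish on the ball. They then vanish on $T$. These vector fields span $\ker dF$ on $T'$, so Lemma~\ref{lm:flat} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}~(C)]
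In the matrix coordinates above, $\Box=4(\partial_{11}\partial_{22}-\partial_{12}\partial_{21})$. Consider Bateman's phase function
\[
G:=\frac{\det Z}{Z_{11}}=Z_{22}-\frac{Z_{12}Z_{21}}{Z_{11}} .
\]
The map $Z\mapsto-Z^{-1}$ preserves $T$, and $-1/G=(-Z^{-1})_{22}$. Hence $\im G>0$ on $T$. Direct differentiation gives $P(\nabla G)=0$ and $\Box G=4/Z_{11}$. Consequently
\[
\Box\log G=\frac4{\det Z},\qquad\Box^2\log G=4\,\Box\frac1{\det Z}=0 .
\]
So the functions $1-\frac2\pi\arg G(x_0+\ii\tau,x')$ are annihilated by $\Box^2$. As $\tau\downarrow0$ they converge boundedly and almost everywhere to $\sgn G(x)$, which is the function in the statement.
\end{proof}

\begin{remark}
Part~(C) can also be read off from the classical fact that the indicator functions of the forward and the backward light cone in $\R^4$ are the same multiple of fundamental solutions of $\Box^2$. In terms of~\eqref{e:S}, the operator $S$ of this example is a multiple of the identity. Thus $X\kappa=-\frac12\kappa^2$ and $(X+\frac12\kappa)\kappa=0$, so~\eqref{e:transport} no longer forces $\kappa$ to vanish.
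\end{remark}

\section{Proof of Theorem~\ref{thm:per}}\label{s:per}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
On three distinct coplanar rational lines of $V$ there are non-zero integer vectors with $\xi_1+\xi_2+\xi_3=0$. With $\{\cdot\}$ the fractional part, the function
\[
u(x)=2\big(\{x\cdot\xi_1\}+\{x\cdot\xi_2\}+\{x\cdot\xi_3\}\big)-3
\]
is a periodic solution with values $\pm1$ almost everywhere. Its spectrum meets all three lines away from the origin, so it is not a laminate. This is the carry example of~\cite{ADPP}.

Conversely, suppose that there are no three such lines, and let $u$ be a non-constant periodic solution. After a change of variables in $\mathrm{GL}_d(\Z)$, its spectrum contains a non-zero multiple of $e_1$. Write $x=(t,y)\in\mathbb T\times\mathbb T^{d-1}$ and
\[
u(t,y)=h(t)+g(t,y),\qquad h(t):=\int_{\mathbb T^{d-1}}u(t,y)\dd y .
\]
Then $h$ is not constant. For each $m'\in\Z^{d-1}\setminus\{0\}$ there is at most one $m_1\in\Z$ with $\hat u(m_1,m')\ne0$, because two such frequencies and $e_1$ would span three distinct coplanar lines. So each Fourier coefficient of $g(t,\cdot)$ is a single exponential in $t$. It follows that $t\mapsto g(t,\cdot)$ is continuous in $\Lrm^2(\mathbb T^{d-1})$ and has constant norm $\varrho$.

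Since $u^2=1$, we have $h^2+\varrho^2=1$ almost everywhere. Thus $h=\pm c$ with $c:=\sqrt{1-\varrho^2}>0$, and both signs occur on sets of positive measure. As $\mathbb T$ is connected, there is a point $t_0$ such that both signs occur with positive measure in every neighbourhood of $t_0$. By the continuity of $g$, both $g(t_0,\cdot)+c$ and $g(t_0,\cdot)-c$ take only the values $\pm1$. Hence $c=1$ and $\varrho=0$, that is, $u=h(t)$.
\end{proof}

\end{document}
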